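\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Van}{Van}
\newcommand{\R}{\mathbb R}

\title{Archimedean Free Products and Finite Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mart\'inez-Fern\'andez and Tradacete:
the free products of an Archimedean vector lattice with all Archimedean
vector lattices are Archimedean if and only if each of its finitely generated
sublattices is projective. The equivalent conditions in terms of finite
presentation, embeddings into free vector lattices and polyhedral cones are
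proved as well. We use only the description of free vector lattices as
lattices of functions and Dini's theorem. The proof also shows that the vector
lattice free product of two Banach lattices is Archimedean exactly when one of
them is finite-dimensional. Finally, we prove directly that the Banach lattice
free product is a completion of the Archimedean one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The free product $X*Y$ of two vector lattices is generated by a copy of each,
subject only to the relations that already hold within $X$ and within $Y$.
Properties defined by identities pass automatically to $X*Y$. The Archimedean
property is not of this kind. It is a statement about infinitely many
inequalities at once, whereas an equality in $X*Y$ always follows from finitely
many relations of the factors. An element may therefore be forced to be
infinitesimal without being forced to vanish.

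The background lies in the theory of lattice-ordered groups and of free vector
lattices. Free products of abelian lattice-ordered groups were investigated by
Martinez~\cite{Martinez}, and their Archimedean counterparts by Ton~\cite{Ton}.
Pierce~\cite{Pierce} established amalgamation in the abelian case, and the
preservation of embeddings by free products appears in the work of Powell and
Tsinakis~\cite{PT}. Baker~\cite{Baker} and Beynon~\cite{Beynon} related finitely
generated Archimedean vector lattices to closed cones, with the projective ones,
or equivalently the finitely presented ones, corresponding to polyhedral cones.

Recently, Mart\'inez-Fern\'andez and Tradacete~\cite{MT} determined which
Archimedean $X$ have the property that $X*Y$ is Archimedean for all Archimedean
$Y$. The answer is that every finitely generated sublattice of $X$ must be
projective \cite[Proposition~4.6 and Corollary~4.7]{MT}. Their proof, the only
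earlier one that we know, has three parts. Prime ideals and the amalgamation of
totally ordered spaces reduce the question to finitely generated factors.
Baker--Beynon duality and Baker's results on supports then translate it into a
covering problem for open polyhedral cones, which is solved geometrically.
Baker's theorem on projective vector lattices completes the argument.

Our aim is to prove the same statements (Theorem~\ref{theo:main} and
Corollary~\ref{cor:main}) without these tools. The starting point is that a
piecewise affine function of one real variable which is bounded above attains
its maximum at a breakpoint (Lemma~\ref{lema:max}). This shows in a few lines
both that free products preserve embeddings (Proposition~\ref{prop:zero}) and
that $F*Y$ is Archimedean when $F$ is free and $Y$ is Archimedean
(Proposition~\ref{prop:free}). For the converse we take the supremum of the
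positive $1$-Lipschitz relations among given elements of $X$. By Dini's theorem
it yields an infinitesimal element of a free product, and if that element
vanishes, then a single relation generates all the others
(Proposition~\ref{prop:converse}). We also prove that finite presentation
implies projectivity, by an explicit formula (Lemma~\ref{lema:retraction}).
Cones are needed only to discuss the condition that mentions them.

Several ingredients have precedents. The test function $(t-|x-y|_\infty)^+$ in
Proposition~\ref{prop:converse} is taken from \cite[Lemma~4.5]{MT}, and our
supremum of relations plays the role of the distance to a cone used there.
Lemma~\ref{lema:max} is a form of the test point method for linear quantifier
elimination \cite{FR,LW}. Elimination of variables is a known route to
interpolation and amalgamation for abelian lattice-ordered groups, see
\cite{MMT} and \cite[Example~3.7]{GMT}, and Proposition~\ref{prop:zero} follows
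that idea. The projectivity statement in Lemma~\ref{lema:retraction} is due to
Baker \cite[Theorem~5.1]{Baker}. We prove it with the subtraction step familiar
from conformal decompositions of vectors \cite{Rockafellar,MR}.

We close with two results on Banach lattices. An example in
\cite[Example~4.9]{MT} shows that the vector lattice free product of two free
Banach lattices may fail to be Archimedean. In fact this failure occurs for
every pair of infinite-dimensional Banach lattices (Corollary~\ref{cor:banach}).
We also reprove \cite[Theorem~5.1]{MT}, which describes the Banach lattice free
product of \cite{MTBanach} as a completion (Theorem~\ref{theo:completion}).
Summing a series replaces the topological joins and Fremlin tensor products of
the original proof.

Section~\ref{sec:prelim} contains the facts about piecewise linear functions
and presentations. The characterization is proved in Section~\ref{sec:main},
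and Section~\ref{sec:banach} treats Banach lattices.

\subsection{Statement on AI use}
This paper was written by an AI model. Its proofs have not been formalized.

\section{Preliminaries on free vector lattices}\label{sec:prelim}

Scalars are real, homomorphisms preserve the linear and lattice operations, and
sublattices are vector sublattices. We denote by $X*Y$ the coproduct in the
category of all vector lattices. Each factor is a retract of $X*Y$ and is
identified with its image. A vector lattice is \emph{Archimedean} if $z=0$
whenever $0\leq kz\leq w$ for all $k\in\mathbb N$. It is \emph{projective} if its
homomorphisms into any quotient $Z/J$ lift to $Z$.

We rely on the following classical fact \cite{Baker,Bleier}: \emph{for any set
$S$, the sublattice $F(S)$ generated by the coordinate functions in the lattice
of all real functions on $\R^S$ is the free vector lattice on $S$.} Write
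$F_n=F(\{1,\ldots,n\})$. Every tuple $a\in X^n$ thus defines a homomorphism
$p\mapsto p(a)$ from $F_n$ onto the sublattice $\lat(a)$ that it generates. In
particular, an inequality between members of $F_n$ that holds on $\R^n$ remains
true for tuples from any vector lattice. The function
$|x|_\infty=\max_i|x_i|$ belongs to $F_n$, and $|a|_\infty=\bigvee_i|a_i|$.

The ideal of \emph{relations} of $a$ is
\[
 \Rel(a)=\{f\in F_n:f(a)=0\},\qquad\text{so that}\qquad
 \lat(a)\simeq F_n/\Rel(a).
\]
Let $I(f)$ be the ideal generated by $f$. A finitely generated ideal is
generated by the sum of the moduli of its generators. Hence the \emph{finitely
presented} vector lattices are those isomorphic to some $F_n/I(f)$ with
$f\geq0$.

Given a finite set $\Lambda$ of linear forms on $\R^n$, write $u\preceq x$ if,
for each $\ell\in\Lambda$, either $\ell(u)=0$ or $\ell(u)\ell(x)>0$. This relation
is reflexive and transitive. The \emph{cell} $K_x=\{u:u\preceq x\}$ is a closed
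convex polyhedral cone that depends only on the \emph{sign vector}
$(\operatorname{sign}\ell(x))_{\ell\in\Lambda}$, so there are finitely many cells.
Call $\Lambda$ \emph{adapted} to $p\in F_n$ if it contains the coordinates and
$p$ agrees with a linear form on each cell. By distributivity, every $p\in F_n$
can be written as $\bigvee_i\bigwedge_j\ell_{ij}$ with finitely many linear forms
$\ell_{ij}$. So $p$ is Lipschitz and positively homogeneous, and the coordinates
together with all differences of the $\ell_{ij}$ form a set adapted to $p$.

\subsection{Elimination of variables and embeddings}

\begin{lema}\label{lema:max}
Let $p\in F_{n+m}$ be such that $p(\cdot,y)$ is bounded above on $\R^n$ for each
$y\in\R^m$. There are linear maps $S_1,\ldots,S_k:\R^m\to\R^n$ with
\[
 p(x,y)\leq\bigvee_{j=1}^k p(S_jy,y)\qquad(x\in\R^n,\ y\in\R^m).
\]
In particular, the function $y\mapsto\max_x p(x,y)$ belongs to $F_m$.
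\end{lema}

\begin{proof}
Let $n=1$ and take $\Lambda$ adapted to $p$. Each $\ell\in\Lambda$ that depends
on $x$ vanishes exactly when $x=S_\ell y$, for a linear form $S_\ell$. For fixed
$y$, the points $S_\ell y$ divide $\R$ into closed intervals and two half-lines,
and $p(\cdot,y)$ is affine on each piece. Being bounded above, it attains its
maximum at one of these points. For $n>1$, apply this case to one coordinate of
$x$ at a time. Each step gives a member of a free vector lattice that is still
bounded above in the remaining coordinates of $x$, and the successive
substitutions compose to linear maps.
\end{proof}

\begin{prop}\label{prop:zero}
Let $a\in X^n$, $b\in Y^m$ and $p\in F_{n+m}$. Then $p(a,b)=0$ in $X*Y$ if and
only if there are $f\in\Rel(a)_+$ and $g\in\Rel(b)_+$ with
\begin{equation}\label{eq:zero}
 |p(x,y)|\leq f(x)+g(y)\qquad(x\in\R^n,\ y\in\R^m).
\end{equation}
Consequently, for sublattices $A\subseteq X$ and $B\subseteq Y$, the canonical
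map $A*B\to X*Y$ is injective.
\end{prop}

\begin{proof}
Sufficiency follows by substituting $(a,b)$ in \eqref{eq:zero}. For necessity,
extend $a$ and $b$ to generating families, obtaining presentations $X=F(S)/I$
and $Y=F(T)/J$. The quotient of $F(S\sqcup T)$ by the ideal generated by
$I\cup J$ has the universal property of $X*Y$. So $p(a,b)=0$ gives
\[
 |p(x,y)|\leq\tilde f(x,x')+\tilde g(y,y')
\]
for some $\tilde f\in I_+$ and $\tilde g\in J_+$, where $x',y'$ are finitely many
further variables. By Lemma~\ref{lema:max}, applied to $-\tilde f$ and
$-\tilde g$, the functions
\[
 f(x)=\min_{x'}\tilde f(x,x'),\qquad g(y)=\min_{y'}\tilde g(y,y')
\]
belong to $F_n$ and $F_m$. They satisfy \eqref{eq:zero}. Since
$0\leq f\leq\tilde f$ and $0\leq g\leq\tilde g$, they are relations of $a$ and $b$.

Every element of $A*B$ has the form $p(a,b)$ with $a,b$ tuples from $A,B$. The
criterion for its vanishing involves only $\Rel(a)$ and $\Rel(b)$, so it is the
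same in $A*B$ as in $X*Y$.
\end{proof}

\subsection{Finitely presented vector lattices}

The next lemma is the classical implication from finite presentation to
projectivity. A proof is included so that no part of the characterization rests
on a citation.

\begin{lema}\label{lema:retraction}
For each $0\leq f\in F_n$ there is a map $r:\R^n\to\R^n$, with coordinates in
$F_n$, such that
\[
 f\circ r=0\qquad\text{and}\qquad g-g\circ r\in I(f)\quad(g\in F_n).
\]
Consequently, $F_n/I(f)$ is projective.
\end{lema}

\begin{proof}
Take $\Lambda$ adapted to $f$. Choose $v_1,\ldots,v_k$ with $f(v_j)=1$ that
represent all sign vectors occurring in $\{f>0\}$. Put
\[
 h_j(x)=\bigwedge_{\ell\in\Lambda,\ \ell(v_j)\neq0}
 \Bigl(\frac{\ell(x)}{\ell(v_j)}\Bigr)^{+},\qquad
 T_jx=x-h_j(x)v_j,\qquad r=T_k\circ\cdots\circ T_1.
\]
Then $h_j\in F_n$, and $h_j(x)>0$ if and only if $v_j\preceq x$. We claim that
\begin{equation}\label{eq:step}
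 T_jx\preceq x,\qquad v_j\not\preceq T_jx,\qquad h_j(x)\leq f(x).
\end{equation}
This is clear if $h_j(x)=0$. Otherwise, subtracting $h_j(x)v_j$ leaves $\ell(x)$
unchanged when $\ell(v_j)=0$. For the other $\ell$, it lowers the positive ratios
$\ell(x)/\ell(v_j)$ by their minimum, so all of them stay nonnegative and one
becomes zero. This gives the first two assertions. Since $x$, $v_j$ and $T_jx$
lie in $K_x$, where $f$ is linear, $f(x)=h_j(x)+f(T_jx)\geq h_j(x)$.

By \eqref{eq:step} and transitivity, $v_j\not\preceq r(x)$ for all $j$. Hence
$r(x)$ does not have the sign vector of any $v_j$, and $f(r(x))=0$. Let
$q:F_n\to F_n/I(f)$ be the quotient map. As $h_j\in I(f)$, the homomorphisms $q$
and $g\mapsto q(g\circ T_j)$ agree on the coordinates, so they are equal.
Therefore $q(g\circ r)=q(g)$ for every $g$.

The endomorphism $g\mapsto g\circ r$ annihilates $f$, so it induces a
homomorphism $\sigma:F_n/I(f)\to F_n$ with $q\sigma=\operatorname{id}$. Thus
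$F_n/I(f)$ is a retract of a free vector lattice, and is projective.
\end{proof}

\section{Archimedean free products}\label{sec:main}

The two directions of the characterization rest on the following two
propositions.

\begin{prop}\label{prop:free}
If $F$ is a free vector lattice and $Y$ is Archimedean, then $F*Y$ is
Archimedean.
\end{prop}

\begin{proof}
Suppose that $0\leq kz\leq w$ in $F*Y$ for all $k$. Every homomorphism into an
Archimedean vector lattice annihilates $z$. Write $z=p(e,b)$, where $e$ is a
tuple of distinct free generators of $F$ and $b$ is a tuple from $Y$.

The homomorphism $F*Y\to F$ that fixes $F$ and annihilates $Y$ gives $p(e,0)=0$,
that is, $p(x,0)=0$ for all real $x$. Since $p$ is Lipschitz, $p(\cdot,y)$ is
bounded for each $y$. Let $S_j$ be the linear maps from Lemma~\ref{lema:max}. For
each $j$, some homomorphism $F*Y\to Y$ fixes $Y$ and sends $e$ to $S_jb$, whence
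$p(S_jb,b)=0$. Therefore
\[
 0\leq z=p(e,b)\leq\bigvee_j p(S_jb,b)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:converse}
Let $X$ be a vector lattice and $a\in X^n$. There is a finitely generated vector
lattice $Y_a$ of continuous positively homogeneous functions on $\R^n$ with the
following property: if $X*Y_a$ is Archimedean, then $\Rel(a)$ is a principal
ideal.
\end{prop}

\begin{proof}
Let $D$ consist of the $f\in\Rel(a)_+$ that are $1$-Lipschitz for
$|\cdot|_\infty$, and put
\[
 d(y)=\sup_{f\in D}f(y)\leq|y|_\infty\qquad(y\in\R^n).
\]
This function is $1$-Lipschitz and positively homogeneous. Let $Y_a$ be the
lattice of functions generated by $d$ and the coordinates $b=(b_1,\ldots,b_n)$
of $\R^n$.

Fix $\varepsilon>0$. Since $D$ is closed under finite suprema, Dini's theorem on
the unit sphere provides $f\in D$ with $d\leq f(b)+\varepsilon|b|_\infty$ in
$Y_a$. The Lipschitz inequality for $f$ gives
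$f(b)\leq f(a)+|a-b|_\infty=|a-b|_\infty$ in $X*Y_a$. Hence
\[
 0\leq\bigl(d-|a-b|_\infty\bigr)^+\leq\varepsilon|b|_\infty .
\]
If $X*Y_a$ is Archimedean, it follows that $(d-|a-b|_\infty)^+=0$.
Proposition~\ref{prop:zero} then yields $f_0\in\Rel(a)_+$ and $g\in\Rel(b,d)_+$
such that
\[
 \bigl(t-|x-y|_\infty\bigr)^+\leq f_0(x)+g(y,t)\qquad(x,y\in\R^n,\ t\in\R).
\]
That $g$ is a relation of $(b,d)$ means that $g(y,d(y))=0$ for all $y$. Taking
$x=y$ and $t=d(y)$, we obtain $d\leq f_0$. For every $h\in\Rel(a)$, a positive
multiple of $|h|$ lies in $D$ and is therefore dominated by $f_0$. Thus
$\Rel(a)=I(f_0)$.
\end{proof}

By a \emph{closed cone} we mean a nonempty closed set $C\subseteq\R^n$ that is
stable under nonnegative scalars. It is \emph{polyhedral} if it is a finite union
of sets, each defined by finitely many homogeneous linear inequalities
$\ell\leq0$. Let $\Van(C)$ be the ideal of members of $F_n$ that vanish on $C$,
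and let $\mathscr L(C)=F_n/\Van(C)$ be the lattice of restrictions to $C$.

\begin{theo}[{\cite[Proposition~4.6]{MT}}]\label{theo:main}
For a finitely generated Archimedean vector lattice $X$, these five statements
are equivalent.
\begin{enumerate}
\item $X*Y$ is Archimedean whenever $Y$ is finitely generated and Archimedean.
\item $X$ embeds in a free vector lattice.
\item $X$ is projective.
\item $X$ is finitely presented.
\item Every closed cone $C$ with $X\simeq\mathscr L(C)$ is polyhedral.
\end{enumerate}
\end{theo}

\begin{proof}
For $(1)\Rightarrow(4)$, apply Proposition~\ref{prop:converse} to a generating
tuple; $Y_a$ is Archimedean because it consists of real functions.
Lemma~\ref{lema:retraction} gives $(4)\Rightarrow(3)$. For $(3)\Rightarrow(2)$,
lift the identity of $X$ through a surjection $F_n\to X$. For
$(2)\Rightarrow(1)$, an embedding of $X$ in a free $F$ induces an embedding of
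$X*Y$ in $F*Y$ by Proposition~\ref{prop:zero}, and $F*Y$ is Archimedean by
Proposition~\ref{prop:free}. It remains to add the geometric condition.

$(1)\Rightarrow(5)$. If $X\simeq\mathscr L(C)$, then $\Van(C)$ is the ideal of
relations of a tuple in $X$. By Proposition~\ref{prop:converse},
$\Van(C)=I(f_0)$ for some $f_0$. The zero set of $f_0$ is polyhedral, since $f_0$
is linear on each of finitely many cells, and it contains $C$. For $x\notin C$,
let $\delta>0$ be the $|\cdot|_\infty$-distance from $x$ to $C$ and choose a
linear form $\lambda$ with $\lambda(x)=1$. Consider
\[
 g(u)=\bigl(\delta\lambda(u)-|u-\lambda(u)x|_\infty\bigr)^+ .
\]
If $g(u)>0$, then $\lambda(u)>0$ and $|u/\lambda(u)-x|_\infty<\delta$, so
$u\notin C$. Thus $g\in I(f_0)$, and $g(x)=\delta$ forces $f_0(x)\neq0$. Hence
$C$ is the zero set of $f_0$.

$(5)\Rightarrow(4)$. Let $a$ generate $X$ and let $C$ be the common zero set of
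$\Rel(a)$, which is a closed cone. Take $g\in\Van(C)$ and $\varepsilon>0$. The
open sets $\{f>|g|-\varepsilon\}$, for $f\in\Rel(a)_+$, form an upward directed
cover of the unit sphere. By compactness and homogeneity,
$|g|\leq f+\varepsilon|\cdot|_\infty$ for one such $f$. So
$|g(a)|\leq\varepsilon|a|_\infty$ for every $\varepsilon>0$, and $g(a)=0$. This
shows that $\Rel(a)=\Van(C)$ and $X\simeq\mathscr L(C)$.

By (5), we can write $C=\bigcup_i\bigcap_j\{\ell_{ij}\leq0\}$, which is the zero
set of $f=\bigwedge_i\bigvee_j\ell_{ij}^+$. The map $r$ from
Lemma~\ref{lema:retraction} takes values in $C$. Every $g\in\Van(C)$ therefore
satisfies $g=g-g\circ r\in I(f)$, and $X\simeq F_n/I(f)$.
\end{proof}

\begin{cor}[{\cite[Corollary~4.7]{MT}}]\label{cor:main}
A vector lattice $X$ has Archimedean free product with every Archimedean vector
lattice if and only if all its finitely generated sublattices are projective.
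For Archimedean $X$, projectivity may be replaced here by any of the conditions
of Theorem~\ref{theo:main}.
\end{cor}

\begin{proof}
Necessity follows from Proposition~\ref{prop:converse} and
Lemma~\ref{lema:retraction}. For sufficiency, let $Y$ be Archimedean and suppose
that $0\leq kz\leq w$ in $X*Y$ for all $k$. By Proposition~\ref{prop:zero}, both
$z$ and $w$ belong to a sublattice $A*Y$ with $A\subseteq X$ finitely generated.
Being projective, $A$ embeds in a free vector lattice $F$. So $A*Y$ embeds in
$F*Y$, and $z=0$ by Proposition~\ref{prop:free}. The last assertion is
Theorem~\ref{theo:main} applied to the finitely generated sublattices of $X$.
\end{proof}

\section{Consequences for Banach lattices}\label{sec:banach}

\subsection{Infinite-dimensional factors}

Any one infinite-dimensional Banach lattice can serve as the test object in
Corollary~\ref{cor:main}. We use two standard facts \cite[\S26]{LZ}: an
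Archimedean vector lattice of finite dimension $k$ is isomorphic to $\R^k$ with
the coordinatewise order, and one of infinite dimension contains an infinite
sequence of pairwise disjoint nonzero positive elements.

\begin{cor}\label{cor:banach}
Let $E$ be an infinite-dimensional Banach lattice and $X$ a vector lattice. Then
$X*E$ is Archimedean if and only if every finitely generated sublattice of $X$
is projective. The vector lattice free product of two Banach lattices is
Archimedean if and only if at least one of them is finite-dimensional.
\end{cor}

\begin{proof}
Choose disjoint positive vectors $u_k\in E$ of norm one. If $C\neq\{0\}$ is a
closed cone and $(s_k)$ is dense in its intersection with the unit sphere, then
\[
 g\longmapsto\sum_{k=1}^\infty2^{-k}g(s_k)u_k
\]
embeds the lattice of continuous positively homogeneous functions on $C$ in $E$.
In particular, each $Y_a$ from Proposition~\ref{prop:converse} embeds in $E$, so
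$X*Y_a$ embeds in $X*E$. If the latter is Archimedean, then $\lat(a)$ is finitely
presented and hence projective. Corollary~\ref{cor:main} gives the converse.

The cone $C=\{x\in\R^3:x_3=\sqrt{x_1^2+x_2^2}\}$ is not polyhedral, because it has
infinitely many rays and no convex subcone of dimension two or more. So every
infinite-dimensional Banach lattice contains the finitely generated sublattice
$\mathscr L(C)$, which is not projective by Theorem~\ref{theo:main}. By the first
assertion, the free product of two such lattices is not Archimedean. On the
other hand, $\R^k$ embeds in $F_2$ as the span of the disjoint functions
$(x_1-2|x_2-jx_1|)^+$, $1\leq j\leq k$. Thus $\R^k*Y$ is Archimedean for every
Archimedean $Y$, by Propositions~\ref{prop:zero} and~\ref{prop:free}.
\end{proof}

\subsection{The free product norm}

Let $(X_i)_{i\in I}$ be Banach lattices. Let $V$, with the maps
$\varphi_i:X_i\to V$, be their coproduct among Archimedean vector lattices. The
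images of the $\varphi_i$ generate $V$, so the quantity
\[
 \rho(z)=\inf\Bigl\{\sum_{i\in G}\|u_i\|:\ G\subseteq I\text{ finite},\
 u_i\in(X_i)_+,\ |z|\leq\sum_{i\in G}\varphi_iu_i\Bigr\}
\]
is finite for all $z\in V$. For two factors this formula appears in the proof of
\cite[Proposition~5.2]{MT}, where it is deduced from the next theorem. Taking it
as the definition gives a direct proof.

\begin{theo}[{\cite[Theorem~5.1]{MT}}]\label{theo:completion}
The function $\rho$ is the largest lattice seminorm on $V$ for which every
$\varphi_i$ is contractive, and it is a norm. The completion of $(V,\rho)$ is the
coproduct of $(X_i)_{i\in I}$ among Banach lattices and contractive
homomorphisms.
\end{theo}

\begin{proof}
Adding and rescaling majorants shows that $\rho$ is a lattice seminorm, and
$\rho(\varphi_ix)\leq\|x\|$. Any lattice seminorm with this property is at most
$\rho$ by the triangle inequality.

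Suppose that $\rho(z)=0$, and choose a finite $G\subseteq I$ such that $z$ lies
in the sublattice generated by the factors indexed by $G$. The endomorphism of
$V$ that fixes these factors and annihilates the others fixes $z$. Applying it
to majorants of $|z|$, we find $u_{i,k}\in(X_i)_+$, for $i\in G$ and $k\geq1$,
with
\[
 |z|\leq\sum_{i\in G}\varphi_iu_{i,k},\qquad\sum_{i\in G}\|u_{i,k}\|\leq4^{-k}.
\]
The series $u_i=\sum_k2^ku_{i,k}$ converge in $X_i$, and
$2^k|z|\leq\sum_{i\in G}\varphi_iu_i$ for every $k$. Since $V$ is Archimedean,
$z=0$.

Finally, contractive homomorphisms from the $X_i$ into a Banach lattice $Z$
induce a unique homomorphism $T:V\to Z$. Maximality of $\rho$ gives
$\|Tz\|\leq\rho(z)$, so $T$ extends uniquely to a contractive homomorphism on the
completion. This is the required universal property.
\end{proof}

\end{document}
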